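# DUALITY OF STOCK PRICES AND RETURNS: EXACT CONDITIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** A price and a return are dual along a nested sequence of partitions if each is the limit of the discrete sums or products formed from the other. We determine all dual pairs of regulated functions. Besides the Doléans exponentials there is a second family, in which the price falls when the return jumps up. We then show that an Itô semimartingale is almost surely dual to its stochastic exponential along each nested sequence if its variance rate belongs to $L\log\log\log L$ as a function of time. No weaker integrability condition suffices, even for continuous martingales. For a Lévy process, one null set serves all sequences if and only if the truncated variance at level $\epsilon$ is $o(1/\log\log(1/\epsilon))$.

## 1 Introduction and discussion

In discrete time one passes from a price to its return by summing relative changes, and back again by compounding. Norvaiša (2000) proposed to take the limits of these two operations as the definition of a continuous-time model, and gave sufficient conditions for them to be inverse to each other. One may ask how far this duality extends. We answer the question for a single function and for two basic classes of stochastic returns.

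*1.1. Prices and returns.* We normalize the trading period to $[0,1]$. Let $\mathfrak Q$ be the set of nested sequences $\lambda=\{\lambda(m)\}$ of partitions of $[0,1]$ with dense union. For a partition $\kappa$, let $\kappa\wedge t$ be the partition of $[0,t]$ formed by $t$ and the points of $\kappa$ below $t$. Put
$$
\mathcal L_\lambda(P)(t):=\lim_m\sum_{[u,v]\in\lambda(m)\wedge t}\Big(\frac{P(v)}{P(u)}-1\Big),\qquad
\mathcal E_\lambda(R)(t):=\lim_m\prod_{[u,v]\in\lambda(m)\wedge t}\big(1+R(v)-R(u)\big).\tag{1.1}
$$
Duality means that $\mathcal L_\lambda(P)=R$ and $\mathcal E_\lambda(R)=P$. Two processes form a *weak evolutionary system* if duality holds almost surely for each $\lambda$. They form an *evolutionary system* if the null set does not depend on $\lambda$.

*1.2. One sequence of partitions.* Norvaiša (2000, Theorem 2.7 and Proposition 2.8) proved duality in the class $\mathcal W_2^*$, and for continuous functions with continuous quadratic variation and bounded $p$-variation for some $p<3$. Norvaiša (2001) extended it to regulated functions having a quadratic variation in the sense of Föllmer (1981); see also Hirai (2019). In that theory the jumps of the limits are prescribed by definition, and two-sided discontinuities are required to be partition points.

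Theorem 2.2 below needs neither restriction and gives a necessary and sufficient condition. In particular, Föllmer's quadratic variation is not necessary for duality (Example 2.4).

*1.3. Weak evolutionary systems.* By Theorem 2.6, a return with jumps above $-1$ belongs to a weak evolutionary system exactly when its sums of squared increments converge almost surely along each $\lambda\in\mathfrak Q$. Lévy (1940) proved this convergence for Brownian motion, which is the case used by Norvaiša (2000, Proposition 2.11). Cogburn and Tucker (1961) treated processes with independent increments, and Das and Schied (2026) treated random Takagi–Landsberg bridges. Other results, such as that of Dudley (1973), impose a rate on the mesh. On the other side, Monroe (1976) constructed a continuous martingale for which convergence fails.

Our main result, Theorem 3.1, locates the boundary. A semimartingale with variance rate $c$, jumps allowed, has the convergence property whenever
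$$
\int_0^1c(t)\,\ell(c(t))\,dt<\infty\quad\text{a.s.},\qquad \ell(x):=\log\log\log\big(x\vee e^{e^e}\big).\tag{1.2}
$$
The function $\ell$ cannot be replaced by any $\Phi$ with $\liminf_{x\to\infty}\Phi(x)/\ell(x)=0$. Thus every model with locally bounded variance rate is covered, but some Itô integrals $\int\sigma\,dW$ are not.

*1.4. Evolutionary systems.* Returns with paths in $\mathcal W_2^*$ give evolutionary systems (Norvaiša, 2000, Proposition 2.10). This class is also the natural domain of the real product integral (Dudley and Norvaiša, 1999, Theorem 4.4). For Lévy processes, the criteria of Bretagnolle (1972) and Monroe (1972) concern $p$-variation with $p<2$. Theorem 4.1 gives an exact criterion for membership of the critical class $\mathcal W_2^*$.

*1.5. Methods.* Two of the logarithms in (1.2) come from the iterated logarithm in Brownian variation, found by Taylor (1972) and studied for partial sums by Lewko and Lewko (2011). Lemmas 3.3 and 3.6 are versions of their upper bounds and covering arguments. The third logarithm appears because a volatility of size $N$ can choose among about $N$ partitions, and so can make about $\log N$ binary decisions. Our counterexample is a quantitative form of Monroe's phenomenon. It uses binary search among thresholds, a device familiar from online learning (Littlestone, 1988).

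## 2 Duality between price and return

*2.1. Definitions.* We write $I\in\kappa$ for the closed intervals of a partition and $|\kappa|$ for its mesh. For $I=[u,v]$ let $\Delta_If:=f(v)-f(u)$. Let $s_p(f;\kappa):=\sum_{I\in\kappa}|\Delta_If|^p$ and $v_p(f):=\sup_\kappa s_p(f;\kappa)$. The class $\mathcal W_2^*$ consists of those $f$ with $v_2(f)<\infty$ for which
$$v_2^*(f):=\inf_\kappa\sup_{\kappa'\supset\kappa}s_2(f;\kappa')$$
equals the sum of the squared jumps. A function is *regulated* if it has one-sided limits everywhere. For càdlàg $f$ we write $\Delta f(s):=f(s)-f(s-)$. The letter $C$ denotes absolute constants.

**Definition 2.1.** A *price* is a regulated function $P$ with $P(0)=1$ and $\inf P>0$. A price $P$ and a function $R$ are *dual along* $\lambda$ if the limits (1.1) exist on $[0,1]$ and equal $R$ and $P$ respectively. In a (weak) evolutionary system we take $R$ to be càdlàg.

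*2.2. All dual pairs.* Fix $\lambda\in\mathfrak Q$ and let $S:=\bigcup_m\lambda(m)$. The intervals of $\lambda(m)\wedge t$ shrink to the following *germs*, whose set we denote by $\mathcal J(t)$:

- $[s-,s]$ for $s\in S\cap(0,t)$ and for $s=t$;
- $[s,s+]$ for $s\in S\cap[0,t)$;
- $[s-,s+]$ for $s\in(0,t)\setminus S$.

For an interval or germ $J=[u,v]$ put $x_J:=1+\Delta_JR$ and $y_J:=P(v)/P(u)$. Let $w(x):=xe^{-x}$ and $\psi(z):=e^z-1-z$.

**Theorem 2.2.** *Let $P$ be a price and let $\lambda\in\mathfrak Q$.*

I. *$\mathcal L_\lambda(P)$ is defined on $[0,1]$ if and only if $s_2(\log P;\lambda(m)\wedge t)$ converges for every $t$.*

II. *In that case $R:=\mathcal L_\lambda(P)$ is regulated, $x_J\ge y_J$ for every germ, $\mathcal E_\lambda(R)$ is defined, and*
$$
\mathcal E_\lambda(R)(t)=P(t)\prod_{J\in\mathcal J(t)}\frac{w(x_J)}{w(y_J)},\tag{2.1}
$$
*the product being absolutely convergent.*

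III. *These $P$ and $R$ are dual along $\lambda$ if and only if, for every germ $J$, either $x_J=y_J$ or*
$$
x_J=\frac b{1-e^{-b}},\qquad y_J=\frac b{e^b-1}\qquad\text{for some }b>0.\tag{2.2}
$$

The proof rests on the following lemma.

**Lemma 2.3.** *Let $f\colon[0,1]\to\mathbb R^d$ be regulated. Let $H\ge0$ be continuous, with $A:=\sup_m\sum_{I\in\lambda(m)\wedge t}H(\Delta_If)<\infty$. Let $G$ be continuous on an open set containing $0$ and all $\Delta_Jf$, $J\in\mathcal J(t)$, with $G(0)=0$ and $G=o(H)$ at $0$. Then*
$$
\lim_m\sum_{I\in\lambda(m)\wedge t}G(\Delta_If)=\sum_{J\in\mathcal J(t)}G(\Delta_Jf),
$$
*and the series converges absolutely.*

*Proof.* Given $\eta>0$, take $\epsilon$ with $|G(z)|\le\eta H(z)$ for $|z|\le\epsilon$. Choose a finite set $F\ni0,t$ such that $f$ oscillates by at most $\epsilon$ on each component of $[0,t]\setminus F$. For large $m$, the intervals meeting $F$ correspond one-to-one to the germs located in $F$, and their increments converge to those of the germs. The other intervals contribute at most $\eta A$.

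The same correspondence for arbitrary finite sets gives $\sum_JH(\Delta_Jf)\le A$. So the other germs also contribute at most $\eta A$. ∎

Taking $G(a,b)=2ab+b^2$ and $H(a,b)=|b|$, we see that for regulated $f$ and $g$,
$$
\sup_ms_1(g;\lambda(m))<\infty\ \Longrightarrow\ s_2(f+g;\lambda(m))-s_2(f;\lambda(m))\ \text{converges}.\tag{2.3}
$$

*Proof of Theorem 2.2.* Let $h:=\log P$. Sums over $I$ run over $\lambda(m)\wedge t$.

I. We have $\sum(y_I-1)=h(t)+\sum\psi(\Delta_Ih)$. Since $h$ is bounded, $\psi(\Delta_Ih)$ is comparable to $(\Delta_Ih)^2$. Hence convergence of either sum makes both bounded, and Lemma 2.3 applies with $G(z)=\psi(z)-z^2/2$ and $H(z)=z^2$.

II. Put $B:=R-h$, so that $B(t)=\lim\sum\psi(\Delta_Ih)$. Since $\psi\ge0$, for $r<t<r'$ with $r,r'\in S$ we have
$$
B(r)\le B(t)\le B(r')+\psi\big(h(t)-h(t-)\big).
$$
Also $B$ is nondecreasing on $S$, and $h(t)-h(t-)\to0$ as $t$ approaches a point from one side. Therefore $B$ and $R$ are regulated.

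Retaining only the interval that shrinks to a germ $J$ gives $\Delta_JB\ge\psi(\Delta_Jh)$. Hence $x_J-y_J=\Delta_JB-\psi(\Delta_Jh)\ge0$.

Apply Lemma 2.3 to $f=(h,B)$ with
$$
G(a,b):=\log w(1+a+b)-\log w(e^a),\qquad H(a,b):=\psi(a)+|b|.
$$
The sums of $H$ are bounded. Since $(\log w)'(1)=0$, we have $G=o(|b-\psi(a)|)=o(H)$. Thus $x_I>0$ for large $m$, and $\prod w(x_I)/w(y_I)$ tends to the product in (2.1). Finally,
$$
\prod x_I=P(t)\,\exp\Big\{R(t)-\sum(y_I-1)\Big\}\prod\frac{w(x_I)}{w(y_I)},
$$
and the exponent tends to zero.

III. Let $\gamma_J:=\log(w(x_J)/w(y_J))$ and $D(t):=\sum_{J\in\mathcal J(t)}\gamma_J$. Duality means that $D\equiv0$. By absolute convergence, $\gamma_J$ is the limit of the increments of $D$ over the intervals shrinking to $J$. So duality holds if and only if every $\gamma_J$ vanishes. With $b:=x_J-y_J\ge0$, this reads $y_J+b=y_Je^b$. Either $b=0$ or (2.2) holds. ∎

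**Example 2.4.** Fix $b>0$. On $K_n:=[1-2^{1-n},1-2^{-n}]$ let $g$ be a zigzag that starts at $0$ and has $2n^2$ linear pieces, alternately rising and falling by $\sqrt b/n$. With $g(1):=0$, the function $g$ is continuous.

Let $\lambda(m)$ consist of the point $1$, the corners in $K_m$, and a partition of $K_1\cup\dots\cup K_{m-1}$. Choose the last to contain all earlier points in that set and to have mesh and square sum at most $1/m$. Then $s_2(g;\lambda(m)\wedge t)$ tends to $0$ for $t<1$, and to $2b$ for $t=1$.

Put $P:=e^g$ on $[0,1)$ and $P(1):=y>0$. Then $R=g$ on $[0,1)$ and $R(1)=y-1+b$. For $y=1$ the price is continuous and both limits (1.1) exist, but duality fails. For $y=b/(e^b-1)<1$ the pair is dual, although at time $1$ the price falls and the return rises.

*2.3. Evolutionary systems.* We say that a càdlàg process $X$ has *property* (Q) if, for each $\lambda\in\mathfrak Q$, the sums $s_2(X;\lambda(m))$ converge almost surely to a finite limit.

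Write $Q_\kappa(t):=s_2(X;\kappa\wedge t)$ and
$$
\omega(\delta):=\sup\{|X(t)-X(u)|\,|X(v)-X(t)|\colon u\le t\le v\le u+\delta\}.
$$
Since $X$ is càdlàg, $\omega(0+)=0$. Expanding a square shows that, for any point $r$,
$$
\|Q_{\kappa\cup\{r\}}-Q_\kappa\|_\infty\le2\omega(|\kappa|).\tag{2.4}
$$

**Proposition 2.5.** *If $X$ has property* (Q), *then there is a nondecreasing càdlàg process $V$ with $\Delta V=(\Delta X)^2$ such that, for each $\lambda\in\mathfrak Q$, almost surely $Q_{\lambda(m)}(t)\to V(t)$ for all $t$.*

*Proof.* For $\kappa\subset\kappa'$ and a point $r$ of $\kappa'$, put $\kappa^r:=\kappa\cup(\kappa'\cap[0,r])$. If $r$ is the last point of $\kappa'$ not exceeding $t$, then
$$
Q_{\kappa'}(t)-Q_{\kappa\cup\{r\}}(t)=s_2(X;\kappa^r)-s_2(X;\kappa\cup\{r\}).
$$
By (2.4),
$$
\|Q_{\kappa'}-Q_\kappa\|_\infty\le\max_r|s_2(X;\kappa^r)-s_2(X;\kappa)|+4\omega(|\kappa|).
$$
Take any subsequence $m_k$ and let $(\kappa,\kappa')=(\lambda(m_k),\lambda(m_{k+1}))$. The partitions $\kappa^r$, listed by $k$ and then by $r$, form an element of $\mathfrak Q$. By (Q), the right side tends to zero almost surely.

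Hence $Q_{\lambda(m)}$ is Cauchy in probability for the uniform norm. Choose $m_k$ so that $Q_{\lambda(m_k)}\to V$ uniformly almost surely. Then $V$ is càdlàg and $\Delta V=(\Delta X)^2$. It is nondecreasing on $S$, and hence everywhere.

Fix $t\in S$. The partitions $\lambda(m_k)\cup(\lambda(m)\cap[0,t])$, $m_k\le m\le m_{k+1}$, again form an element of $\mathfrak Q$. For large $k$ their square sums differ from that of $\lambda(m_k)$ by $Q_{\lambda(m)}(t)-Q_{\lambda(m_k)}(t)$. By (Q), the full sequence $Q_{\lambda(m)}(t)$ tends to $V(t)$ almost surely.

For $t\notin S$, compare with points of $S$ on both sides and use (2.4). This gives
$$
V(t-)+(\Delta X(t))^2\le\liminf Q_{\lambda(m)}(t)\le\limsup Q_{\lambda(m)}(t)\le V(t+),
$$
and both ends equal $V(t)$.

Finally let $\lambda'$ be another sequence, with limit $V'$. Define $\kappa(k)$ by adding to $\kappa(k-1)$ a partition from $\lambda$ for odd $k$, and from $\lambda'$ for even $k$. By (2.4), these can be taken so far out that $Q_{\kappa(k)}$ tends uniformly in probability to $V$ along odd $k$ and to $V'$ along even $k$. Since $\kappa\in\mathfrak Q$, we get $V=V'$. ∎

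**Theorem 2.6.** *Let $R$ be a càdlàg process with $R(0)=0$.*

I. *$R$ is the return of a weak evolutionary system if and only if $\Delta R>-1$ almost surely and $R$ has property* (Q). *With $V^c$ the continuous part of $V$, the price is then*
$$
P(t)=\exp\{R(t)-\tfrac12V^c(t)\}\prod_{s\le t}(1+\Delta R(s))e^{-\Delta R(s)}.\tag{2.5}
$$

II. *$R$ is the return of an evolutionary system if and only if, for almost every path, $\Delta R>-1$ and $s_2(R;\lambda(m))$ converges for all $\lambda\in\mathfrak Q$.*

*Proof.* If $(P,R)$ is dual along $\lambda$, then $\Delta R>-1$ because $x_J\ge y_J>0$. Also $R=h+B$ with $B$ monotone on $S$. So $s_2(R;\lambda(m))$ converges by Theorem 2.2.I and (2.3).

Conversely, let $\varphi(z):=z-\log(1+z)$ and $A(t):=\frac12V^c(t)+\sum_{s\le t}\varphi(\Delta R(s))$. Then (2.5) defines a price $P=e^h$, with $h=R-A$ and $\Delta h=\log(1+\Delta R)$. Apply Lemma 2.3 to $(R,A)$, with $G(a,b)=\psi(a-b)-a^2/2$ and $H(a,b)=a^2+|b|$. Since $\psi(\log(1+z))=\varphi(z)$,
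$$
\sum_{I\in\lambda(m)\wedge t}\psi(\Delta_Ih)\to\tfrac12V(t)+\sum_{s\le t}\big[\varphi(\Delta R(s))-\tfrac12(\Delta R(s))^2\big]=A(t).
$$
Thus $\mathcal L_\lambda(P)=R$. As $x_J=y_J$ for all germs, Theorem 2.2.III gives duality. The price is unique because it equals $\mathcal E_\lambda(R)$.

Statement II is statement I applied to each path separately. ∎

So the second branch (2.2) never occurs in a weak evolutionary system.

## 3 Semimartingale returns

*3.1. The threshold.* We use the semimartingale theory of Jacod and Shiryaev (2003). Let $R^c$ be the continuous martingale part of a semimartingale $R$, and let $\nu$ be the compensator of its jump measure. We say that $R$ has *variance rate* $c$ if $c$ is predictable and
$$
\langle R^c\rangle(t)+\int_0^t\!\!\int(1\wedge x^2)\,\nu(ds,dx)=\int_0^tc(s)\,ds.
$$
Every Itô semimartingale has a variance rate. For $R=\int\sigma\,dW$ it is $\sigma^2$.

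**Theorem 3.1.** *For a Borel function $\Phi\colon[0,\infty)\to[0,\infty)$ the following are equivalent.*

(a) *Every semimartingale whose variance rate satisfies $\int_0^1c\,\Phi(c)\,dt<\infty$ almost surely has property* (Q).

(b) *Every such semimartingale with $R(0)=0$ and $\Delta R>-1$ is the return of a weak evolutionary system.*

(c) $\liminf_{x\to\infty}\Phi(x)/\ell(x)>0$.

*If* (c) *fails, then there are $R=\int\sigma\,dW$ and $\lambda\in\mathfrak Q$ such that, almost surely,*
$$
\int_0^1\sigma^2\big(1+\Phi(\sigma^2)\big)\,dt\le1\qquad\text{and}\qquad\limsup_m s_2(R;\lambda(m))=\infty .
$$

The sums converge in probability to $[R]$. So in (a) the process $V$ is $[R]$, and in (b) the price is the stochastic exponential of $R$.

*3.2. A maximal inequality.* Martingales below are càdlàg, square integrable, and start at zero. We write $\langle Y\rangle_I$ and $[Y]_I$ for the increments of the two brackets over $I$.

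**Proposition 3.2.** *Let $M$ be a martingale with $d\langle M\rangle=c\,dt$ and $\int_0^1c\,\ell(c)\,dt\le1$. Then for every $\lambda\in\mathfrak Q$,*
$$
E\sup_ms_2(M;\lambda(m))\le C.
$$

We need three lemmas. Let $v^{(n)}(f)$ be the supremum of $\sum(\Delta_If)^2$ over families of at most $n$ non-overlapping intervals.

**Lemma 3.3.** *For every martingale $Z$ and every $n\ge16$,*
$$Ev^{(n)}(Z)\le C\log\log n\cdot EZ(1)^2.$$

*Proof.* First let $Z=\beta$ be a Brownian motion. An interval with $2^{-j-1}<|I|\le2^{-j}$ lies in one of the *cells* $[k2^{-j},(k+2)2^{-j}]$, $0\le k<2^j$. Each cell contains at most four non-overlapping intervals of this size.

Let $O$ be the oscillation of $\beta$ on $[0,2]$, and let $r:=\lceil2\log_2n\rceil$. For $j<r$ use
$$
(\Delta_I\beta)^2\le u2^{-j}+\big(\mathrm{Osc}(\beta;\text{cell})^2-u2^{-j}\big)_+ .\tag{3.1}
$$
These intervals contribute at most $2u+4rE(O^2-u)_+$ in expectation. Since $O$ has Gaussian tails, this is at most $C\log r$ when $u$ is a large multiple of $\log r$.

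Each remaining interval lies in a cell of level $r$. Together they contribute at most $n$ times the largest squared oscillation over these cells. The expectation of that is at most $n(2^{-r}EO^4)^{1/2}\le C$. This proves the lemma for $\beta$.

Next let $\tau$ be a stopping time of $\beta$. By Minkowski's inequality,
$$
v^{(n)}(\beta;[0,\tau])^{1/2}\le\sum_{k\in\mathbb Z}1_{\{\tau>2^k\}}2^{k/2}Z_k,\qquad Z_k:=2^{-k/2}v^{(n)}(\beta;[2^k,2^{k+1}])^{1/2}.
$$
The $Z_k$ are identically distributed, and $Z_k$ is independent of the past at time $2^k$. Replacing each $Z_k$ by its mean gives at most $C\tau^{1/2}EZ_0$. The centred terms are orthogonal, with total variance at most $2E\tau\,EZ_0^2$. Therefore
$$Ev^{(n)}(\beta;[0,\tau])\le C\log\log n\cdot E\tau.$$

By the Skorokhod embedding for martingales (Dubins, 1968), the values of $Z$ on a finite grid ending at $1$ have the law of $\beta$ at increasing stopping times, the last of which has mean $EZ(1)^2$. Refining the grid and using right-continuity gives the general case. ∎

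**Lemma 3.4.** *Let $Y$ be a martingale with $\langle Y\rangle$ continuous and $\langle Y\rangle(1)\le1$, and let $0<\delta\le1$. There is a random variable $\Gamma_\delta\ge0$ with $E\Gamma_\delta\le C\delta^{1/4}$ such that*
$$
\sum_I(\Delta_IY)^2\le\sum_I\Big\{(\Delta_IY)^2\wedge\delta^{1/4}+8[Y]_I+8\langle Y\rangle_I\Big\}+\Gamma_\delta
$$
*simultaneously for all families of non-overlapping intervals with $\langle Y\rangle_I\le\delta$.*

*Proof.* Let $\epsilon:=\delta^{1/4}$. Write $Y=Z+B-\tilde B$, where $B$ is the sum of the jumps larger than $\epsilon$ in absolute value and $\tilde B$ is its compensator. The process $\tilde B$ is continuous, so $|\Delta Z|\le\epsilon$. The compensator of the total variation of $B$ increases by at most $\langle Y\rangle_I/\epsilon$ over $I$. In particular, $(\Delta_I\tilde B)^2\le\langle Y\rangle_I$ when $\langle Y\rangle_I\le\delta$.

Let $\Gamma'$ be the sum of $|\Delta B(s)\Delta B(s')|$ over all $s<s'$ with $\langle Y\rangle_{[s,s']}\le\delta$. Then $\sum_I(\Delta_IB)^2\le\sum_I[Y]_I+2\Gamma'$. Compensating first the later and then the earlier jump gives $E\Gamma'\le\delta/\epsilon^2=\delta^{1/2}$.

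Let $\tau_i$ be the first time $\langle Y\rangle$ reaches $i\delta$, or $1$ if there is no such time. Each $I$ lies in some $K_i:=[\tau_i,\tau_{i+2}]$. Hence
$$\sum_I(\Delta_IZ)^4\le\Gamma'':=\sum_iv_4(Z;K_i).$$
The inequality of Lépingle (1976) states that $Ev_4(Z;K_i)\le CE[Z]_{K_i}^2$. Moreover,
$$
E[Z]_{K_i}^2\le2E\langle Z\rangle_{K_i}^2+2E\sum_{K_i}(\Delta Z)^4\le(4\delta+2\epsilon^2)E\langle Y\rangle_{K_i}.
$$
So $E\Gamma''\le C\delta^{1/2}$.

Now suppose $(\Delta_IY)^2>\delta^{1/4}$. If $|\Delta_IZ|\ge|\Delta_IY|/2$, then $(\Delta_IY)^2\le16\delta^{-1/4}(\Delta_IZ)^4$. Otherwise $(\Delta_IY)^2\le8(\Delta_IB)^2+8(\Delta_I\tilde B)^2$. Take $\Gamma_\delta:=16\Gamma'+16\delta^{-1/4}\Gamma''$. ∎

The next lemma is where nestedness is used.

**Lemma 3.5.** *Let $N\ge e^e$ and $\delta:=(\log N)^{-8}$. If $Y$ is a martingale with $d\langle Y\rangle\le N\,dt$ and $\langle Y\rangle(1)\le1$, then*
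$$
E\sup_m\sum_{I\in\lambda(m),\ \langle Y\rangle_I\le\delta}(\Delta_IY)^2\le CE\langle Y\rangle(1)+\frac C{\log N}.
$$

*Proof.* Let $j_0:=\lceil\log_2(N/\delta)\rceil$ and $\delta_j:=2^{j_0-j}\delta$ for $j\ge j_0$. Then $N2^{-j}\le\delta_j$. An interval has *class* $j_0$ if $|I|>2^{-j_0-1}$, and class $j>j_0$ if $2^{-j-1}<|I|\le2^{-j}$. Call $I$ *light* if $\langle Y\rangle_I\le\delta$. A light interval of class $j$ satisfies $\langle Y\rangle_I\le\delta_j$.

Fix $j$. The *cover* $I^*$ is the smallest interval containing $I$ with endpoints in $4^{-j}\mathbb Z$. We have $\langle Y\rangle_{I^*}\le\langle Y\rangle_I+2N4^{-j}$. Thus $\langle Y\rangle_{I^*}\le3\delta_j$ for light $I$ of class $j$. A partition has at most $2^{j+1}$ intervals of class $j$, and summing over them gives
$$
\sum\langle Y\rangle_{I^*}\le\sum\langle Y\rangle_I+4\delta_j.\tag{3.2}
$$

List the class $j$ intervals of $\lambda(m)$ from left to right. The covers of the odd ones do not overlap, and neither do those of the even ones. Let $\mathcal S_j$ consist of the empty family and all families of covers obtained in this way as $m$ varies.

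For each of the $4^j$ grid points in $(0,1]$, the interval $(u,v]$ of $\lambda(m)$ containing it shrinks as $m$ grows. So its cover changes at most $4^j$ times, and its membership of class $j$ changes at most twice. Every interval of class $j$ contains such a grid point. It follows that $\#\mathcal S_j\le16^{j+1}$.

For a deterministic interval $K=[u,v]$, let $K'$ be $K$ cut off at the first time $\langle Y\rangle-\langle Y\rangle(u)$ exceeds $3\delta_j$. With $r:=\delta_j^{1/4}\ge3\delta_j$, put
$$
\xi_K:=r\wedge\sup_{s\in K'}(Y(s)-Y(u))^2,\qquad\zeta_K:=\langle Y\rangle_{K'}.
$$
Both are $\mathcal F_v$-measurable and lie in $[0,r]$. Doob's inequality gives $E(\xi_K|\mathcal F_u)\le4E(\zeta_K|\mathcal F_u)$. For $z:=(\xi_K-16\zeta_K)/(32r)$ we have
$$
e^z\le1+z+z^2\le1+\frac{33\xi_K-256\zeta_K}{1024\,r},
$$
so $E(e^z|\mathcal F_u)\le1$. Multiply these inequalities along a family and apply Jensen's inequality. The variable
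$$
\Theta_j:=\max_{\mathcal K\in\mathcal S_j}\sum_{K\in\mathcal K}(\xi_K-16\zeta_K)\ge0
$$
then satisfies $E\Theta_j\le32r\log\#\mathcal S_j\le Cj\delta_j^{1/4}$.

For light $I$ of class $j$ the cover is not cut off, so $(\Delta_IY)^2\wedge r\le4\xi_{I^*}$. By (3.2), the sum of these terms is at most $8\Theta_j+64\sum\langle Y\rangle_I+256\delta_j$, where the last sum runs over class $j$.

Apply Lemma 3.4 with $\delta_j$ to the light intervals of class $j$, and sum over $j$. The supremum in the statement is at most
$$
8[Y](1)+72\langle Y\rangle(1)+\sum_{j\ge j_0}\big(\Gamma_{\delta_j}+8\Theta_j+256\delta_j\big).
$$
The last series has expectation at most $Cj_0\delta^{1/4}\le C/\log N$. ∎

*Proof of Proposition 3.2.* For $k\ge0$ let $N_k:=\exp\exp\exp(2^k)$, and let $N_{-1}:=0$. From here on, $\delta_k:=(\log N_k)^{-8}$ and $n_k:=\lceil1/\delta_k\rceil$. Then $\log\log n_k\le C2^k$. Put
$$
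M_k:=\int1_{\{N_{k-1}\le c<N_k\}}\,dM,\qquad M_{\ge k}:=\sum_{i\ge k}M_i,\qquad a_k:=E\langle M_k\rangle(1).
$$
The hypothesis gives $\langle M\rangle(1)\le1$ and $\sum2^ka_k\le2$. Hence $\sum a_k^{1/2}\le2$. In particular, $\sum M_k$ converges almost surely at all partition points.

For an interval $I$, let $k(I)$ be the least $k$ with $\langle M_{\ge k}\rangle_I>\delta_k$, and let $k(I):=\infty$ if there is none. Then
$$
\Delta_IM=\sum_{k<k(I)}\Delta_IM_k+\Delta_IM_{\ge k(I)},
$$
where the last term is absent if $k(I)=\infty$.

For $k<k(I)$ we have $\langle M_k\rangle_I\le\delta_k$. Also, at most $n_k$ intervals of a partition have $k(I)=k$. Let $G_k$ be the supremum in Lemma 3.5 for $Y=M_k$ and $N=N_k$. Minkowski's inequality gives
$$
\sup_ms_2(M;\lambda(m))^{1/2}\le\sum_kG_k^{1/2}+\Big(\sum_kv^{(n_k)}(M_{\ge k})\Big)^{1/2}.
$$
By Lemmas 3.5 and 3.3, the $L^2$ norm of the right side is at most
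$$
C\sum_k\Big(a_k+\frac1{\log N_k}\Big)^{1/2}+C\Big(\sum_k2^k\sum_{i\ge k}a_i\Big)^{1/2}\le C.\qquad∎
$$

*3.3. Sufficiency.* Theorem 2.6 shows that (a) implies (b). We now prove that (c) implies (a).

Under (c), condition (1.2) holds. Put $\Psi(x):=x\ell(x)$. This function is increasing and satisfies $\Psi(2x)\le C\Psi(x)$. By stopping, we may assume that $\int_0^1\Psi(c)\,dt$ is bounded.

On an extension of the probability space, $R^c=\int\sigma\,dW$ with $\sigma^2\le c$. Let $D_i$ be the compensated sum of the jumps of size at most $1/i$. The density $c_i\le c$ of $\langle D_i\rangle$ decreases to zero.

Choose bounded predictable $\sigma_i$, each constant in time between finitely many deterministic points, with $E\int\Psi((\sigma-\sigma_i)^2)\,dt\to0$. To do so, first truncate $\sigma$ and then approximate it in $L^2$ by elementary processes with the same bound. Put
$$
U_i:=\int(\sigma-\sigma_i)\,dW+D_i.
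$$
Then $R-U_i$ is the sum of $\int\sigma_i\,dW$ and a process of bounded variation. Lévy's (1940) theorem says that Brownian motion has property (Q) on every interval. Together with (2.4) and (2.3), it shows that $R-U_i$ has property (Q).

Fix $\gamma>0$. By dominated convergence and the doubling property,
$$
E\int_0^1\Psi\big(\gamma^2((\sigma-\sigma_i)^2+c_i)\big)\,dt\to0.
$$
Stop $\gamma U_i$ when this integral reaches $1$, and apply Proposition 3.2. For every $\eta>0$,
$$
\limsup_i\Pr\Big(\sup_ms_2(U_i;\lambda(m))>\eta\Big)\le\frac C{\gamma^2\eta}.
$$
Since $\gamma$ is arbitrary, $\sup_ms_2(U_i;\lambda(m))\to0$ in probability. Finally, $s_2^{1/2}$ is a seminorm, so almost surely
$$
\limsup_{m,m'\to\infty}\big|s_2(R;\lambda(m))^{1/2}-s_2(R;\lambda(m'))^{1/2}\big|\le2\sup_ms_2(U_i;\lambda(m))^{1/2}.
$$
Letting $i\to\infty$ proves (a).

*3.4. Necessity.* The first lemma produces a large square sum on a partition chosen with hindsight.

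**Lemma 3.6.** *Let $X$ be a Lévy process and let $a>0$. Suppose that*
$$\Pr\big(X(2^{-j})^2\ge9a2^{-j}\big)\ge p\qquad\text{for }j_1<j\le j_2.$$
*Then, with probability at least $1-2(1-p)^{j_2-j_1}$, there is a partition $\kappa$ of $[0,1]$ into dyadic intervals of lengths in $[2^{-j_2},2^{-j_1}]$ with $s_2(X;\kappa)\ge a/2$.*

*Proof.* Call a dyadic interval in this range *good* if $(\Delta_IX)^2\ge a|I|$. Let $I_j$ be the dyadic interval of length $2^{-j}$ containing a given non-dyadic point. If no $I_j$ is good, then the increment over $I_{j-1}\setminus I_j$ is smaller than $3(a2^{-j})^{1/2}$ in absolute value, for all $j_1<j\le j_2$. These increments are independent.

So the set not covered by good intervals has expected measure at most $(1-p)^{j_2-j_1}$. By Markov's inequality, it has measure at most $1/2$ with the stated probability. Complete the maximal good intervals to a partition. ∎

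The second lemma shows that a nested sequence can imitate hindsight. For $\xi\in\mathbb R^{2^d}$, let $F_d(\xi)$ be the largest sum of squared block sums over partitions of the indices into dyadic blocks. Thus $F_0(\xi)=\xi^2$ and
$$
F_{d+1}(\xi',\xi'')=\max\Big\{\Big(\sum\xi'_i+\sum\xi''_i\Big)^2,\ F_d(\xi')+F_d(\xi'')\Big\}.\tag{3.3}
$$
Let $q_d:=2^{2^d}$ and $L_d:=q_d/2$. The unit intervals of $[0,L_d]$ are called *slots*.

**Lemma 3.7.** *For each $d\ge0$ and each nonempty interval $\Lambda=[a,b)$, there is a scheme consisting of:*

- *partitions $\pi_x$ of $[0,L_d]$ with integer points, increasing in $x\in\mathbb R$;*
- *a rule which selects $2^d$ slots from left to right, receives a number $\xi_i$ after the $i$th selection, and bases each selection only on the numbers already received;*
- *a nonempty half-open output interval $\Lambda'\subset\Lambda$, determined by $\xi$ and having at most $q_d-1$ possible values.*

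*The scheme has the following property. If $f$ has increment $\xi_i$ over the $i$th selected slot and increment zero over the other slots, then $s_2(f;\pi_x)=F_d(\xi)$ for all $x\in\Lambda'$.*

*Proof.* For $d=0$, select the only slot and output $\Lambda$.

To pass from $d$ to $d+1$, split $\Lambda$ at its midpoint $x_0$ into a lower half $\Lambda_-$ and an upper half $\Lambda_+$. Divide $[0,L_{d+1}]$ into $q_d$ blocks of length $L_d$, numbered from $0$. On block $0$ place the scheme for $(d,\Lambda_+)$, and list its possible outputs as $\Lambda_1,\Lambda_2,\dots$. On block $i$ place the scheme for $(d,\Lambda_i)$. Surplus blocks stay undivided.

For $x<x_0$ let $\pi_x:=\{0,L_{d+1}\}$. For $x\ge x_0$ let $\pi_x$ consist of all block endpoints and the points of the partitions $\pi_x$ of the individual blocks. This family increases with $x$.

Run the rule on block $0$, receiving $\xi'$ and an output $\Lambda_i$. Then run the rule on block $i$, receiving $\xi''$ and an output $\Lambda''\subset\Lambda_i$. For $x\in\Lambda_-$ the square sum equals the first term in (3.3). For $x\in\Lambda''$ it equals the second term. Output whichever of $\Lambda_-$ and $\Lambda''$ gives the maximum. There are at most $1+(q_d-1)^2\le q_{d+1}-1$ possible outputs. ∎

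*End of the proof of Theorem 3.1.* Suppose (c) fails. Choose $N_j\uparrow\infty$ with
$$\frac{1+\Phi(N_j)}{\ell(N_j)}\le\frac{2^{-j}}j.$$
Let $d_j$ be the largest $d$ with $q_d\le N_j$. Then $\log d_j\sim\ell(N_j)$. Put
$$
\epsilon_j:=j/\ell(N_j)\le2^{-j},\qquad\theta_j:=\epsilon_j/(2^{d_j}N_j).
$$
Since $L_{d_j}\theta_j\le2^{-j}$, a scheme of order $d_j$ with slots of length $\theta_j$ fits at the start of $[1-2^{1-j},1-2^{-j}]$.

Feed its rule with the increments of $W$ over the selected slots, divided by $\theta_j^{1/2}$. Put $\sigma:=N_j^{1/2}$ on the selected slots, for every $j$, and $\sigma:=0$ elsewhere. Then $\sigma$ is predictable, the inputs $\xi$ of each scheme are independent standard normal variables, and
$$
\int_0^1\sigma^2(1+\Phi(\sigma^2))\,dt=\sum_j\epsilon_j(1+\Phi(N_j))\le1.
$$

Construct $\lambda$ in stages. At stage $j$, add the finitely many distinct partitions of the $j$th scheme in increasing order. Then refine $[0,1-2^{-j}]$ to mesh at most $1/j$, adding no points to the right of it. This gives a deterministic $\lambda\in\mathfrak Q$. By Lemma 3.7, $R=\int\sigma\,dW$ satisfies
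$$s_2(R;\lambda(m))\ge\epsilon_j2^{-d_j}F_{d_j}(\xi)$$
for some $m$ in stage $j$.

Apply Lemma 3.6 to Brownian motion, with $j_1=0$, $j_2=d$ and $a=(\log d)/9$. For large $d$ we may take $p=d^{-2/3}$. Hence $2^{-d}F_d(\xi)\ge(\log d)/18$ with probability tending to $1$.

Almost surely this occurs at infinitely many stages. Since $\epsilon_j\log d_j\sim j$, we obtain $\limsup_ms_2(R;\lambda(m))=\infty$. Thus (a) fails. Since $R$ is continuous, (b) fails as well, by Theorem 2.6. ∎

## 4 Lévy returns

Every Lévy process has property (Q), since its variance rate is constant. We now decide when the null set can be chosen independently of $\lambda$. For a Lévy process with Gaussian variance $\sigma^2$ and Lévy measure $\nu$, put
$$
U(\epsilon):=\sigma^2+\int_{|x|\le\epsilon}x^2\,\nu(dx).
$$

**Theorem 4.1.** *For a Lévy process $X$ the following are equivalent.*

(a) $U(\epsilon)\log\log(1/\epsilon)\to0$ *as* $\epsilon\downarrow0$.

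(b) *Almost all paths belong to $\mathcal W_2^*$.*

(c) *For almost every path, $s_2(X;\lambda(m))$ converges for all $\lambda\in\mathfrak Q$.*

*If $\nu((-\infty,-1])=0$, these conditions hold if and only if $X$ is the return of an evolutionary system.*

*Proof.* The last assertion follows from Theorem 2.6.II. Let $X_\epsilon$ be the Gaussian part of $X$ plus the compensated sum of its jumps of size at most $\epsilon$. Let $\nu_\epsilon$ be the Lévy measure of $X_\epsilon$.

*(a) implies (b).* Here $\sigma=0$. The process $X-X_\epsilon$ is compound Poisson with a drift, so
$$
v_2^*(X)^{1/2}\le\Big(\sum(\Delta X)^2\Big)^{1/2}+v_2(X_\epsilon)^{1/2}.
$$
We always have $v_2^*(X)\ge\sum(\Delta X)^2$. It therefore suffices to prove that $Ev_2(X_\epsilon)\to0$. By (a),
$$
\gamma_\epsilon:=\sup_{j\ge0}U(\epsilon\wedge2^{-j/2})\log(j+2)\to0.
$$

Fix $\eta>0$. For $j\ge0$ put $h:=2^{-j}$, and split $X_\epsilon$ into three compensated jump sums $X'$, $X''$, $X'''$, with jump sizes in
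$$
\big(0,\sqrt h/(j+2)\big],\qquad\big(\sqrt h/(j+2),\sqrt h\,\big],\qquad\big(\sqrt h,\infty\big)
$$
respectively. We use this splitting on intervals with $h/2<|I|\le h$.

Let $O_j'$ and $O_j''$ be the oscillations of $X'$ and $X''$ on $[0,2h]$, divided by $\sqrt h$. Apply the cell bound (3.1) with $u=\eta$. Uniformly over partitions, the squared increments of the first two parts sum to at most a variable with expectation
$$
4\eta+4\sum_j\big[E(O_j'^2-\eta)_++E(O_j''^2-\eta)_+\big].\tag{4.1}
$$

Suppose $\gamma_\epsilon\le\eta/64$. Bernstein's maximal inequality gives
$$
\Pr(O_j'>z)\le2(j+2)^{-2z^2/\eta}+2e^{-z(j+2)/16}.
$$
So $E(O_j'^2-\eta)_+$ has a summable majorant independent of $\epsilon$. Also $EO_j'^2\le CU(\epsilon)\to0$. By dominated convergence, the first series in (4.1) tends to zero.

Let $b_j$ be the variance of $X''(1)$. Doob's inequality gives
$$
E(O_j''^2-\eta)_+\le\frac{EO_j''^4}\eta\le\frac C\eta\Big(b_j^2+2^j\int_{|x|\le2^{-j/2}}x^4\,\nu_\epsilon(dx)\Big).
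$$
The integral terms sum over $j$ to at most $2U(\epsilon)$. A given jump size belongs to the middle range for at most $2\log_2(j_*+2)+1$ indices $j$, where $j_*$ is the least of them. Since $b_j\le\gamma_\epsilon/\log(j+2)$,
$$
\sum_jb_j^2\le\gamma_\epsilon\sum_j\frac{b_j}{\log(j+2)}\le C\gamma_\epsilon U(\epsilon).
$$
So the second series in (4.1) also tends to zero.

For the third part, let $\mu_j:=\sqrt h\int_{|x|>\sqrt h}|x|\,\nu_\epsilon(dx)$. Then $\sum_j\mu_j\le4U(\epsilon)$. Let $\Gamma_j$ be the sum of $|\Delta X'''(s)\Delta X'''(s')|$ over $s<s'\le(s+h)\wedge1$. Then $E\Gamma_j\le\mu_j^2$.

The squared compensator increment over $I$ is at most $h\mu_j^2$, and a partition has at most $2/h$ intervals of this size. Thus the squared increments of the third part sum to at most
$$2[X_\epsilon](1)+4\sum_j(\Gamma_j+\mu_j^2),$$
whose expectation tends to zero. Altogether $\limsup_{\epsilon\downarrow0}Ev_2(X_\epsilon)\le12\eta$. Since $\eta$ is arbitrary, (b) follows.

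*(b) implies (c).* By (2.4), adding a fixed finite set to $\lambda(m)$ does not change the limit points of the square sums. Hence
$$\limsup_m s_2(X;\lambda(m))\le v_2^*(X)=\sum(\Delta X)^2.$$
The lower limit is always at least $\sum(\Delta X)^2$.

*(c) implies (a).* Apply Proposition 2.5 to single paths. The limit in (c) does not depend on $\lambda$, so it equals $[X](1)$ almost surely.

For such a path, $s_2(X;\kappa_n)\to[X](1)$ whenever $|\kappa_n|\to0$. Indeed, by (2.4), any subsequence has a further subsequence $\kappa_{n_k}$ whose square sums differ by $o(1)$ from those of the nested partitions $\kappa_{n_1}\cup\dots\cup\kappa_{n_k}$.

Suppose that $U(\epsilon)\log\log(1/\epsilon)\ge10a>0$ along a sequence $\epsilon\downarrow0$. Let $d:=\lfloor\frac12\log_2(1/\epsilon)\rfloor$, and let $h=2^{-j}$ with $d<j\le2d$. Then $h\ge\epsilon$.

Write $X_\epsilon(h)$ as a sum of $n:=\lfloor hU(\epsilon)/\epsilon^2\rfloor$ independent, identically distributed terms. Each has variance $v\ge\epsilon^2$ and fourth moment at most $3v^2+\epsilon^2v\le4v^2$. By the Berry–Esseen theorem, the distribution function of the standardized variable $X_\epsilon(h)$ differs from the normal one by $O(n^{-1/2})=o(1/d)$.

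For small $\epsilon$ we have $9a/U(\epsilon)\le\log d$. So each of the two events $\pm X_\epsilon(h)\ge3\sqrt{ah}$ has probability at least $d^{-3/4}$. Conditioning on the independent variable $X(h)-X_\epsilon(h)$ gives
$$\Pr\big(X(h)^2\ge9ah\big)\ge d^{-3/4}.$$

By Lemma 3.6, almost every path has partitions of arbitrarily small mesh with square sum at least $a/2$. Hence $[X](1)\ge a/2$ almost surely.

If $\sigma>0$, then $a$ is arbitrary, which is absurd. If $\sigma=0$, choose $\epsilon_0$ with $U(\epsilon_0)<a/4$. With positive probability no jump exceeds $\epsilon_0$ and the squares of the remaining jumps sum to less than $a/2$. This is again a contradiction. ∎

**Example 4.2.** Let $\sigma=0$ and $\gamma>0$. Let $\nu$ be supported near zero, with density
$$
|x|^{-3}\,(\log(1/|x|))^{-1}\,(\log\log(1/|x|))^{-1-\gamma}.
$$
For every $p<2$, the $p$th powers of the jumps have infinite sum, so the $p$-variation criteria do not apply. Here $U(\epsilon)=(2/\gamma)(\log\log(1/\epsilon))^{-\gamma}$. The process is therefore the return of an evolutionary system if and only if $\gamma>1$.

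## 5 Implications and conclusions

Under (1.2), the stochastic exponential model and the real analysis model agree along any observation schedule that is fixed in advance and progressively refined. The mesh may tend to zero arbitrarily slowly, and the volatility needs no continuity. Realized variance converges almost surely, so Föllmer's pathwise Itô formula is available without passing to a subsequence. The counterexample shows that integrability of $\sigma^2$ alone does not give these conclusions.

Two extensions are immediate. Property (Q) is invariant under increasing homeomorphisms of $[0,1]$, so the variance rate may be taken with respect to any deterministic continuous strictly increasing clock. Property (Q) also places no restriction on the size of jumps. If the return can jump by $-1$ or less, the proof of Theorem 2.6 gives duality before the first such jump.

Theorem 3.1 is exact among integrability conditions, but (1.2) is not necessary for an individual process. For example, if $\sigma$ is independent of $W$, then $\int\sigma\,dW$ has property (Q) by conditioning and Lévy's theorem. We have not obtained an analogue of Theorem 4.1 for semimartingales that are not Lévy processes.
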